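\documentclass[prd,twocolumn,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\FSU}{${\cal F}$-$SU(5)$}
\newcommand{\mg}{m_{\tilde g}}

\begin{document}

\title{The Reach of the LHC into Supersymmetric No-Scale \FSU\\
through the Higgs Boson Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the reach of the Large Hadron Collider (LHC) into No-Scale \FSU\ by
combining the measured Higgs boson mass with the model's boundary condition
$B_\mu=0$. Gluino masses from the direct limit of 2.3--2.4~TeV up to 7.5~TeV
have so far been considered viable. We solve the soft-term evolution by
quadratures and match the resulting spectrum to the Standard Model, for
vector-like masses of 10--1500~TeV and $\tan\beta\le25$. The condition
$B_\mu=0$ selects $\mu<0$ and $\tan\beta\simeq6$--$9$. The predicted Higgs mass
is then more than 1.5~GeV too low unless the gluino is heavier than about
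7.7~TeV. With a further allowance for the uncertainty in $B_\mu$, the limit is
4.7~TeV, about twice the direct one. The multijet signal of the model is
therefore beyond the High-Luminosity LHC. If $\tan\beta$ and the sign of $\mu$
are instead taken from the published numerical scan, with which we partly
disagree, the limit is 3.4~TeV. These results assume negligible Yukawa couplings
for the vector-like and GUT Higgs multiplets.
\end{abstract}

\maketitle

\section{Introduction}

The Large Hadron Collider (LHC) has measured the Higgs boson mass to be
$M_h=125.20\pm0.11$~GeV~\cite{PDG}. The top quark mass is
$M_t=172.52\pm0.33\pm0.50$~GeV, where the second error reflects its
interpretation as a pole mass~\cite{top}. No superpartner has appeared, and the
High-Luminosity LHC (HL-LHC) will continue the search with 3~ab$^{-1}$ at
$\sqrt s=14$~TeV.

No-Scale \FSU\ is an unusually definite target, because all of its soft
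supersymmetry (SUSY) breaking terms descend from one gaugino mass $M_{1/2}$. Li,
Maxin, Nanopoulos and Walker~\cite{source} projected a five standard deviation
multijet reach of 728~GeV in the gluino mass $\mg$ with 5~fb$^{-1}$ at 7~TeV,
and of 1161~GeV with 20~fb$^{-1}$ at 14~TeV. About 30~fb$^{-1}$ would have
covered the model space as it was then known. That space has since grown. A
thermal relic permits $\mg\lesssim2.3$~TeV~\cite{king}. Allowing for late
entropy dilution, Ford, Li, Maxin and Nanopoulos~\cite{ford} found a viable
range
\begin{equation}
2.25~{\rm TeV}\lesssim \mg\lesssim 7.5~{\rm TeV},
\label{old}
\end{equation}
whose upper end is retained in Ref.~\cite{spin}. The four-top search by ATLAS
now reaches 2.44~TeV for a massless neutralino~\cite{atlas}. The projected
HL-LHC discovery reach of 2.8~TeV~\cite{baer} would thus still enter the model
space. Generalized versions of the model~\cite{general} are not our subject.

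We show here that existing LHC data reach considerably further. The Higgs masses
behind Eq.~(\ref{old}) came from a fixed-order code, whereas multi-TeV stops
call for effective field theory (EFT) resummation~\cite{BGSS,susyhd,AV}. We
obtain the stop mixing and $\tan\beta$ from the No-Scale conditions and insert
them into the EFT matching.

The tools are established ones. Solving the top Yukawa system by quadratures
goes back to Ref.~\cite{IL}. A vanishing $B$ parameter was used to fix
$\tan\beta$ in Refs.~\cite{RS,SS,EMO}, and vector-like matter is known to
enhance stop mixing~\cite{MSY}. What is new is their joint consequence for
No-Scale \FSU. Our numbers follow from closed expressions and few-point
quadratures, and no spectrum code or event simulation is used.

\section{The No-Scale \FSU\ Model}

The model is flipped $SU(5)\times U(1)_X$~\cite{flipped} with additional
multiplets $({\bf10},1)$, $({\bf1},5)$ and their conjugates, called flippons, at
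a mass $M_V$~\cite{flippons}. The $SU(3)$ and $SU(2)$ couplings meet at
$M_{32}$. At the final unification scale $M_{\cal F}$, No-Scale
supergravity~\cite{noscale} sets $M_0=A=B_\mu=0$.

From Ref.~\cite{ford} we take the range $10\le M_V/{\rm TeV}\le1500$ and the
ceiling $\tan\beta\le25$ on viable points. Guided by its benchmarks, we set
$M_{32}=10^{16}$~GeV and let $M_{\cal F}/M_{32}$ fall from 35 to 15 across this
range. We keep only the top, bottom and tau Yukawa couplings. Gauge couplings
run at two loops and soft terms at one loop, in the sign conventions of
Ref.~\cite{primer}, where $X_t=A_t-\mu\cot\beta$.

Let $M_S=(m_{Q_3}m_{U_3})^{1/2}$ and $\kappa=1/16\pi^2$. For a renormalization
scale $q$, let $s=\ln(q/M_S)/8\pi^2$, and let a prime denote $d/ds$. For each
gauge factor,
\begin{equation}
(1/g_n^2)'=-\hat b_n,\qquad M_n'=b_ng_n^2M_n .
\label{gauge}
\end{equation}
The one-loop coefficients are $b_{1,2,3}=(33/5,1,-3)$ below $M_V$ and
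$(42/5,4,0)$ above it, while $b_5=-2$ above $M_{32}$. The $\hat b_n$ add the
two-loop terms~\cite{MV}, evaluated at the middle of each stage. Below $M_V$
they are $(6.71,1.19,-2.90)$. Above it $\hat b_1\simeq8.56$ and
\begin{align}
\hat b_2&=4+\kappa(2g_1^2+46g_2^2+40g_3^2-6y_t^2),\nonumber\\
\hat b_3&=\kappa(\tfrac{13}{5}g_1^2+15g_2^2+48g_3^2-4y_t^2).
\end{align}

We start from the couplings in Table~\ref{tab:sm}, with $g_1^2=5g'^2/3$. In
every case $g_2^2$ and $g_3^2$ then agree at $M_{32}$ to within 1.5\%. Masses in
this section are in units where $M_2=M_3=M_5=1$ at $M_{32}$, and there we set
$g_5=g_3$ and $M_1=g_1^2/g_5^2$. In the short $SU(5)$ stage we hold $g_5$ fixed
and omit $U(1)_X$. These two approximations change that stage's contribution by
2--3\% in opposite directions.

Define
\begin{equation}
G_j=\sum_n c_ng_n^2M_n^{\,j},\quad u=\int_0^s\!G_0,\quad k=\int_0^s\!G_1,
\end{equation}
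with $c_{1,2,3}=(13/15,3,16/3)$ and $c_5=84/5$. Let $K$ be the value of $k$ at
$M_{\cal F}$. Let $K_\mu$ be the same integral with the coefficients replaced by
$(3/5,3,0)$ and $48/5$. The purely gauge part of a scalar mass is
\begin{equation}
m_i^2=4\int\sum_nC_n(i)\,g_n^2M_n^2\,ds,\qquad i=Q,U,H,
\end{equation}
where $C_n$ is the quadratic Casimir. In particular, $C_5=18/5$ for $Q$ and
$12/5$ for $U$ and either Higgs doublet. Integrals without limits run from $M_S$
to $M_{\cal F}$. By Eq.~(\ref{gauge}), all of the above are elementary within
each stage. The integral of $g_n^2$ is a logarithm, and that of $g_n^2M_n^j$ is
$\Delta(M_n^j)/(jb_n)$ when $jb_n\ne0$.

Now put $Y=y_t^2$, $a=-A_t$ and $\Sigma=m_{Q_3}^2+m_{U_3}^2+m_{H_u}^2$. Keeping
only the top coupling for the moment, we have~\cite{primer}
\begin{align}
Y'&=Y(6Y-G_0),\qquad a'=6Ya-G_1,\nonumber\\
\Sigma'&=6Y(\Sigma+a^2)-2G_2 .
\label{rge}
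\end{align}
The Yukawa coefficients differ above $M_{32}$, but $\int Y ds$ is only about
0.003 there, so we ignore the change.

Introduce $W=\exp(-6\int_0^sY)$. Equations~(\ref{rge}) become
\begin{align}
(WY)'&=-G_0WY,\qquad (Wa)'=-WG_1,\nonumber\\
[W(\Sigma-a^2)]'&=2WaG_1-2WG_2 .
\end{align}
Since $W'=-6WY$, the first of these gives
\begin{equation}
W(s)=1-6Y(0)\int_0^se^{-u}.
\label{W}
\end{equation}
We integrate the other two with $a=\Sigma=0$ at $M_{\cal F}$. Integration by
parts gives $\int WaG_1=\int WkG_1$, so at $M_S$
\begin{equation}
a=\int WG_1,\qquad \Sigma=a^2+2\int W(G_2-kG_1).
\label{sol}
\end{equation}
The Yukawa term is shared among the three scalars in the ratio $1:2:3$. With
$D=m_Q^2+m_U^2+m_H^2-\Sigma$, this means
\begin{align}
m_{Q_3}^2&=m_Q^2-D/6,\qquad m_{U_3}^2=m_U^2-D/3,\nonumber\\
\mu^2&\simeq-m_{H_u}^2=D/2-m_H^2 .
\end{align}

The SUSY-QCD threshold~\cite{BGSS} relates $Y$ to the Standard Model coupling
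$g_t$ by
$Y\sin^2\beta\simeq g_t^2[1-\frac83\kappa g_3^2(1+|X_t|/M_S)]\simeq0.96g_t^2$.
We use $Y(0)=0.96g_t^2$, and restore $\sin\beta$ below where it matters.

\begin{table}[t]
\caption{Integrands for $M_S=3$~TeV and $M_V=10$~TeV, where $6Y(0)=3.78$. The
integral of $G_2$ is 0.087 below $M_V$ and 0.751 above $M_{32}$.}
\label{tab:nodes}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
Scale&$s$&$u$&$k$&$W$&$G_1$&$G_2$\\\hline
$M_S$&0&0&0&1&&\\
$M_V$&0.0152&0.101&0.090&0.945&5.65&5.32\\
&0.1027&0.689&0.600&0.719&6.02&5.62\\
&0.1902&1.320&1.148&0.595&6.56&6.07\\
&0.2777&2.010&1.758&0.531&7.47&6.92\\
$M_{32}$&0.3652&2.792&2.486&0.500&9.47&9.33\\
$M_{\cal F}$&0.4102&3.620&3.274&0.493&&\\\hline
\end{tabular}
\end{table}

Table~\ref{tab:nodes} displays one case in full. We use Simpson's rule between
$M_V$ and $M_{32}$, and the mean of $W$ in the two short stages. Stage by stage,
\begin{align}
a&=0.087+1.489+0.391=1.967,\nonumber\\
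\textstyle\int WG_2&=0.084+1.393+0.372=1.849,\nonumber\\
\textstyle\int WkG_1&=0.004+1.734+1.125=2.863,
\end{align}
so that $\Sigma=1.84$ and $D=4.32$. Table~\ref{tab:spec} collects the four
corners of the region of interest and one intermediate point. Its gluino pole
masses follow from~\cite{primer}
\begin{equation}
\frac{\mg}{M_3}=1+\kappa g_3^2\Big[15+6\ln\frac{M_S}{M_3}
+\sum_{\tilde q}{\cal A}_{\tilde q}\Big],
\end{equation}
where the sum is over twelve squarks and
${\cal A}_{\tilde q}=\int_0^1z\ln|z\,m_{\tilde q}^2/M_3^2-z(1-z)|\,dz$.

\begin{table}[t]
\caption{Solution of the No-Scale evolution. Below the first two rows, masses
are in units of $M_5(M_{32})$. The last two rows are for $\mu<0$.}
\label{tab:spec}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$M_S$ (TeV)&3&3&3&10&10\\
$M_V$ (TeV)&10&122&1500&10&1500\\\hline
$M_{\cal F}/M_{32}$&35&23&15&35&15\\
$\hat b_2$&4.43&4.40&4.37&4.40&4.36\\
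$\hat b_3$&0.37&0.34&0.31&0.34&0.29\\
$g_5^2$&1.094&0.973&0.878&1.011&0.827\\
$M_3$&1.046&1.141&1.237&1.000&1.172\\
$K$&3.274&2.925&2.672&2.987&2.440\\
$K_\mu$&0.931&0.821&0.732&0.878&0.697\\
$m_Q^2$&2.953&2.664&2.476&2.688&2.235\\
$m_U^2$&2.446&2.210&2.067&2.207&1.845\\
$m_H^2$&0.757&0.666&0.592&0.720&0.568\\\hline
$a$&1.967&1.733&1.589&1.888&1.519\\
$D$&4.32&3.67&3.18&3.58&2.68\\
$M_S$&1.225&1.193&1.184&1.207&1.143\\
$|\mu|$&1.184&1.081&0.998&1.033&0.877\\
$\mg/M_S$&0.94&1.04&1.12&0.91&1.09\\\hline
$B_0$&0.277&0.225&0.191&0.328&0.237\\
$\Phi(25)$&0.190&0.176&0.162&0.168&0.145\\
$\tan\beta$&7.1&8.2&9.1&5.6&6.8\\\hline
\end{tabular}
\end{table}

The spectra can be checked against Ref.~\cite{ford}. For
$(\mg/M_{1/2},\,m_U/\mg,\,m_{U_3}/\mg)$, our first and third columns give
$(1.28,1.35,0.87)$ and $(1.41,1.08,0.76)$. The published benchmarks with
$M_V=10$ and 1090~TeV give $(1.30,1.36,0.86)$ and $(1.41,1.12,0.77)$, using the
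$\tilde u_R$ and $\tilde t_1$ masses. The agreement is at the level of 3\%.

It remains to impose $B_\mu=0$. Writing the soft Higgs bilinear as $B\mu$, its
evolution~\cite{primer} from $B=0$ at $M_{\cal F}$ gives
\begin{equation}
B(M_S)=-K_\mu+\int(3Ya+3Y_ba_b+Y_\tau a_\tau)\,ds .
\label{B}
\end{equation}
The second of Eqs.~(\ref{rge}) shows that $6\int Ya=K-a$. The gauge and top
terms therefore sum to $-B_0$, where
\begin{equation}
B_0=K_\mu-\tfrac12(K-a).
\end{equation}

By Eqs.~(\ref{W}) and (\ref{sol}), both $K-a$ and $D+(K-a)^2$ are exactly
proportional to $Y(0)$. With $t=\tan\beta$, restoring $1/\sin^2\beta$ thus adds
$(K-a)/2t^2$ to $B$. The bottom sector obeys the same equations to about 5\%, so
its effects follow by rescaling with $Y_b/Y\simeq3.0\times10^{-4}t^2$. This
ratio corresponds to a Standard Model bottom coupling of 0.0129 at 3~TeV, raised
by 7\% to allow for sparticle loops at $t=25$ and $\mu<0$. The tau term in
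Eq.~(\ref{B}) is about $0.2Y_\tau\simeq2\times10^{-5}t^2$. Hence $B$ rises by
$c_Bt^2$ and $m_{H_d}^2$ falls by $c_Ht^2$, where
\begin{align}
c_B&=[1.5(K-a)+0.2]\times10^{-4},\nonumber\\
c_H&=1.5[D+(K-a)^2]\times10^{-4}.
\end{align}

Electroweak symmetry breaking requires $B\mu=m_A^2\sin\beta\cos\beta$, with
$m_A^2\simeq D/2-c_Ht^2$. The No-Scale condition is then $B_0=\Phi(t)$, where
\begin{equation}
\Phi(t)=\frac{K-a}{2t^2}+c_Bt^2-\frac{D/2-c_Ht^2}{\mu\,t}.
\label{Phi}
\end{equation}
For $\mu>0$, $\Phi$ stays below $625c_B$ on $2\le t\le25$. In each column of
Table~\ref{tab:spec} this is smaller than $B_0$ by at least 0.07, so there is no
solution. For $\mu<0$, $\Phi$ is convex and $\Phi(2)>B_0>\Phi(25)$. There is
then exactly one solution, given in the last row.

Here we differ from Ref.~\cite{ford}, which lists solutions at $t=9$--$10$ and
at $t=23$--$25$ and assigns both to $\mu>0$. Equation~(\ref{Phi}) is monotonic
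for that sign, and can have two roots only for $\mu<0$. We cannot trace the
difference, since the code used there is proprietary. We shall therefore also
give limits for the published values.

\section{The Light Higgs Boson Mass}

Below $M_S$ we use the Standard Model with $V\supset\frac\lambda2|H|^4$. The
first row of Table~\ref{tab:sm} holds its $\overline{\rm MS}$ couplings for
$M_h=125.25$~GeV, $M_t=172.5$~GeV and $\alpha_s(M_Z)=0.1179$~\cite{AM}. The
other rows follow by three-point quadrature in $\ln q$ on the listed scales,
using the two-loop beta functions and the leading three-loop terms of
Ref.~\cite{Buttazzo}. The sensitivity $\lambda_h=\partial\lambda/\partial M_h$
is evolved with the linearized equation.

\begin{table}[t]
\caption{Standard Model couplings, with $q$ in TeV,
$\beta_\lambda=d\lambda/d\ln q$, and $\lambda_h$ in $10^{-3}\,{\rm GeV}^{-1}$.}
\label{tab:sm}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
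$q$&$g_3^2$&$g_2^2$&$g'^2$&$g_t^2$&$\lambda_{\rm SM}$&$-\beta_\lambda$&$\lambda_h$\\\hline
0.2&1.328&0.4184&0.1288&0.8534&0.2471&0.0381&4.16\\
0.775&1.141&0.4094&0.1308&0.7411&0.2016&0.0295&4.57\\
3&1.001&0.4007&0.1329&0.6559&0.1659&0.0236&4.94\\
5.48&0.949&0.3970&0.1338&0.6241&0.1523&0.0216&5.09\\
10&0.902&0.3933&0.1347&0.5953&0.1398&0.0198&5.23\\\hline
\end{tabular}
\end{table}

Define $\xi=|\cos2\beta|$ and the mixing parameter
\begin{equation}
x=-X_t/M_S=(a+\mu/t)/M_S ,
\end{equation}
which we evaluate from Table~\ref{tab:spec}. The bottom coupling and the factor
$1/\sin^2\beta$ would lower $x$ by about 1\%, so leaving them out slightly
overestimates $M_h$.

We use the one-loop stop terms of Ref.~\cite{BGSS} at $m_{Q_3}^2/m_{U_3}^2=2$.
Our spectra give 1.9--2.2 for this ratio. Adding the two-loop QCD term of the
same reference, taken for degenerate masses, we have
\begin{align}
\lambda(M_S)={}&\tfrac14(g_2^2+g'^2)\xi^2
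+6\kappa g_t^4x^2(0.980-0.0794x^2)\nonumber\\
&-\kappa g_t^2x^2\xi\,(0.651g_2^2+0.876g'^2)\nonumber\\
&-0.241\,\kappa g_t^2x^2\xi^2(g_2^2+g'^2)\nonumber\\
&-0.520\,\kappa g_t^2\xi\,(g_2^2-\tfrac53g'^2)\nonumber\\
&+\tfrac83\kappa^2g_3^2g_t^4(12x-6x^2-14x^3+\tfrac12x^4+x^5).
\label{match}
\end{align}
The predicted mass is
\begin{equation}
M_h=125.25~{\rm GeV}+[\lambda(M_S)-\lambda_{\rm SM}(M_S)]/\lambda_h .
\label{mh}
\end{equation}
For example, the first column of Table~\ref{tab:spec} has $t=7.07$ and $x=1.47$.
The tree, one-loop and two-loop terms of Eq.~(\ref{match}) are $0.1231$,
$0.0238$ and $-0.0014$, which gives $M_h=121.1$~GeV.

We have dropped the purely electroweak one-loop terms, Eqs.~(9)--(13) of
Ref.~\cite{BGSS}. For the same spectrum at large $t$, the scheme, heavy-scalar
and two higgsino-gaugino pieces are $(-0.12+0.03-0.13+0.12)\kappa$. They would
lower $M_h$ by about 0.1~GeV.

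As a check, take a degenerate spectrum at 10~TeV with $t=20$ and $x=0$, for
which the electroweak terms are $-0.49\kappa$. Equation~(\ref{mh}) gives
122.9~GeV. Linearizing the running in $g_t$ gives
$\partial M_h/\partial M_t\simeq0.75$, so this becomes 123.5~GeV at the older
$M_t=173.34$~GeV. That is the published EFT value~\cite{susyhd,BPS}.

We estimate the uncertainty at fixed $t$ as follows. Missing higher orders in
the matching and the Standard Model contribute about 1~GeV~\cite{BPS,BHHW}. The
inputs $M_t$ and $\alpha_s$ contribute 0.5~GeV. Two-loop terms in
Eqs.~(\ref{rge}) are at the 5\% level, and we assign this error to $x$, which is
worth 0.3~GeV. The two-loop drift of the gaugino masses and the flippon
threshold act mostly as a common rescaling. For them we assign 10\% to
$\mg/M_S$, which is worth another 0.3~GeV. The sum in quadrature is 1.2~GeV.

We adopt the 1.5~GeV theoretical allowance of Refs.~\cite{king,ford}, and call a
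point excluded when it predicts $M_h<123.7$~GeV. This is looser than the cut of
124~GeV actually applied in Ref.~\cite{ford}. Separately, we let $B_0$ decrease
by 0.05, which raises $\tan\beta$ and weakens the limit. That shift corresponds
to independent 5\% errors on $K_\mu$ and $(K-a)/2$. Both allowances are estimates
of perturbative accuracy, not confidence levels.

\section{Supersymmetry Discovery}

Table~\ref{tab:mh} gives the predictions. Between the corners of
Table~\ref{tab:spec} we interpolate $B_0$, $1/t$ and the mass ratios linearly in
$\ln M_S$ and $\ln M_V$. The second column of that table tests the interpolation
over the longer interval, where it errs by 0.02 in $a/M_S$ and 0.01 in $B_0$. In
every case $M_h$ increases with $M_S$, because $\lambda_{\rm SM}$ falls faster
than Eq.~(\ref{match}). Each limit follows from a quadratic interpolation of
$M_h$ in $\ln M_S$.

\begin{table*}[t]
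\caption{Predicted Higgs mass in GeV at three values of $M_S$, with $\tan\beta$
in parentheses, and the gluino mass at which it reaches 123.7~GeV. The second
root is bounded by setting $\tan\beta=25$, and is available only for
$M_S\lesssim4.5$~TeV.}
\label{tab:mh}
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
Treatment of $B_\mu=0$&sign $\mu$&$M_V$ (TeV)&3 TeV&5.48 TeV&10 TeV&Minimum $\mg$ (TeV)\\\hline
Central solution&$-$&10&121.1 (7.1)&122.7 (6.3)&124.0 (5.6)&7.7\\
&$-$&1500&120.9 (9.1)&122.8 (7.8)&124.3 (6.8)&8.6\\\hline
$B_0-0.05$, first root&$-$&10&121.9 (8.8)&123.6 (7.5)&124.9 (6.6)&5.3\\
&$-$&1500&121.9 (14.7)&123.6 (10.7)&125.2 (8.8)&6.2\\
$B_0-0.05$, second root&$-$&1500&122.3 (25)&124.5 (25)&126.5 (25)&4.8\\\hline
Heavy branch of Ref.~\cite{ford}&$+$&10&123.1 (10)&125.1 (10)&126.8 (10)&3.4\\\hline
Not imposed&$+$&10&123.7 (25)&125.7 (25)&127.5 (25)&2.8\\\hline
\end{tabular}
\end{table*}

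With the central solution of Eq.~(\ref{Phi}), the first two rows give
\begin{equation}
\mg\gtrsim7.7~{\rm TeV}.
\label{central}
\end{equation}
This covers the whole of the range in Eq.~(\ref{old}), though only narrowly at
its upper end.

Lowering $B_0$ by 0.05 still leaves no solution for $\mu>0$. For $\mu<0$ it
moves the first root to larger $t$, giving limits of 5.3--6.2~TeV. It also
admits a second root below $t=25$ wherever $B_0-\Phi(25)<0.05$. By
Table~\ref{tab:spec}, for $M_S\ge3$~TeV this happens in the triangle of the
logarithmic plane with vertices
\begin{equation*}
(M_S,M_V)\simeq(3,120),\ (3,1500),\ (4.5,1500)~{\rm TeV}.
\end{equation*}
Since $M_h$ increases with $t$, we bound it there by setting $t=25$. The three
vertices give 122.8, 122.3 and 123.8~GeV. Only the tip of the triangle survives,
where $M_S\ge4.3$~TeV and $\mg/M_S\simeq1.1$. With both allowances applied
together, our limit is therefore
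\begin{equation}
\mg\gtrsim4.7~{\rm TeV},\qquad M_{1/2}\gtrsim3.3~{\rm TeV}.
\label{main}
\end{equation}
The light stop is then heavier than about 3.5~TeV, and the first-generation
squarks are heavier than about 5~TeV.

The improvement on the direct limit does not depend on our solution of
$B_\mu=0$. Suppose that the published $\mu>0$ branches are accepted as they
stand. The benchmarks with $t=23$--$25$ have $M_V\ge190$~TeV and
$\mg\le3.1$~TeV. The second column of Table~\ref{tab:spec} bounds their Higgs
mass by 123.1~GeV, so they are excluded. On the branch with $t\le10$ the least
restrictive case is $M_V=10$~TeV, which gives $\mg\gtrsim3.4$~TeV. If $B_\mu=0$
is abandoned altogether, the limit is 2.8~TeV. This last figure is the
appropriate guide for GUT Higgs couplings of order one, which can shift $B_0$ by
more than our allowance. Widening the Higgs mass allowance by another 0.5~GeV
would lower each limit by 15--20\%.

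Equation~(\ref{main}) lies far above the 2.8~TeV discovery reach of the HL-LHC
for gluino pairs~\cite{baer}. Squark production does not close the gap. Gluino
exchange raises the present squark limit from about 1.8~TeV to at most 3.0~TeV,
and gives a similar gain over the 2.4~TeV HL-LHC reach of the simplified
model~\cite{AFGLW}. That remains more than 1~TeV short of the squark masses found
here. We conclude that the gluino and squark multijet signal proposed in
Ref.~\cite{source} cannot be discovered at the LHC in this model.

The upper end of Eq.~(\ref{old}) also loses its basis. It arose because heavier
spectra appeared to overshoot the Higgs mass, whereas our central prediction is
still about 1~GeV too low at $\mg=9$--$11$~TeV. A 100~TeV collider with
3~ab$^{-1}$ is projected to discover gluinos decaying to top quarks up to
10--11~TeV~\cite{FJL}. Even that search is thus not assured of covering the
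model.

\section{Conclusions}

The No-Scale conditions fix both quantities that control the Higgs boson mass at
a given SUSY scale. The conditions $M_0=A=0$ give $|A_t|/M_S\simeq1.3$--$1.6$,
and $B_\mu=0$ gives $\tan\beta\simeq6$--$9$ with $\mu<0$. Under the stated
assumptions, the LHC measurements of $M_h$ and $M_t$ then exclude gluinos below
7.7~TeV for the central solution. With the uncertainty in $B_\mu$ included they
exclude gluinos below 4.7~TeV, compared with 2.3--2.4~TeV from direct searches.

A four-top SUSY signal at the HL-LHC would therefore point away from the minimal
one-parameter model. It would call for relaxed boundary conditions or for
additional sizable Yukawa couplings. A full two-loop evolution of $B_\mu$ is the
natural next step, since it would narrow the interval between
Eqs.~(\ref{central}) and (\ref{main}).

\end{document}
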